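\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathcal{T}_h}
\newcommand{\E}{\mathcal{E}_h}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\RM}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{An immersed $CR$-$P_0$ method for Stokes interface problems with optimal error estimates robust in the viscosities and the pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct and analyze an immersed finite element (IFE) method for two-phase Stokes flow with a surface force, on quasi-uniform unfitted meshes in two and three dimensions. The method uses the immersed $CR$-$P_0$ shape functions and has exactly as many unknowns as the standard $CR$-$P_0$ method, but it joins the shape functions across faces in a new way. We prove optimal error estimates for the velocity gradient, the energy, the viscous stress and the pressure, and on convex domains for the velocity in $L^2$. All constants are independent of both viscosities and of the position of the interface in the mesh, and the velocity estimates do not contain the pressure. The main tool is a divergence-free lifting of the shear strain on interface elements, obtained from a wave equation. We also show that the global immersed $CR$-$P_0$ space used so far locks: in viscosity-weighted $H^1$ norms, its order of approximation, uniformly in the viscosity ratio, is at most $1/2$.
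\end{abstract}

\noindent\textbf{Keywords}: Stokes equations, interface, immersed finite element, high contrast, pressure robustness, error estimates

\noindent\textbf{AMS subject classification.} 65N15, 65N30, 65N12, 76D07

\section{Introduction}
This paper concerns immersed finite element (IFE) approximations of two-phase Stokes flow that remain accurate when the viscosity ratio or the pressure is large. Let $\Omega\subset\mathbb{R}^d$, $d=2,3$, be a bounded Lipschitz polygon or polyhedron. Let $\Gamma\subset\Omega$ be a compact $C^2$ hypersurface without boundary which separates two open sets $\Omega^+$ and $\Omega^-$, with $\Omega\setminus\Gamma=\Omega^+\cup\Omega^-$. Neither $\Gamma$ nor the phases need be connected, and either phase may touch $\partial\Omega$. The viscosity $\mu$ equals a constant $\mu^\pm>0$ in $\Omega^\pm$, and we label the phases so that
\[
t:=\mu^-/\mu^+\le 1 .
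\]
Given $f\in L^2(\Omega)^d$ and $g\in H^{1/2}(\Gamma)^d$, we seek a velocity $u$ and a pressure $p$ with
\begin{equation}\label{pb}
\begin{aligned}
-\nabla\cdot(2\mu\eps(u))+\nabla p=f,\qquad \nabla\cdot u&=0 &&\text{in }\Omega^+\cup\Omega^-,\\
[(2\mu\eps(u)-p\mathbb{I})n]_\Gamma=-g,\qquad [u]_\Gamma&=0&&\text{on }\Gamma,\\
u&=0&&\text{on }\partial\Omega .
\end{aligned}
\end{equation}
Here $\eps(u)$ is the symmetric gradient, $n$ is the unit normal pointing into $\Omega^+$, and $[\cdot]_\Gamma$ is the trace from $\Omega^+$ minus the trace from $\Omega^-$.

One family of unfitted methods for \eqref{pb} adds unknowns on the cut elements \cite{HLZ,KGR,BDE}. In this family, C\'aceres, Guzm\'an and Olshanskii \cite{CGO} proved estimates for the viscous stress and the pressure that are uniform in $\mu^\pm$, building on the scalar result of \cite{BGSS}. Their method is not designed to be pressure-robust, that is, to have a velocity error independent of $p$. Divergence-free cut elements have been developed for a single fluid with an unfitted boundary; see, e.g., \cite{FNZ,NOW}.

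IFE methods \cite{Li} instead keep the standard number of unknowns and build the jump conditions into the shape functions. For scalar problems, a method of this kind with contrast-independent estimates was given in \cite{GSS}. For \eqref{pb}, the first IFE method appeared in \cite{ACL} and the immersed $CR$-$P_0$ element in \cite{JZ}. Ji, Wang, Chen and Li \cite{JWCL} analyzed a method based on this element. For $d=2$ and $g=0$ they proved
\begin{equation}\label{old}
\|\nabla_h(u-u_h)\|_{L^2(\Omega)}+\|p-p_h\|_{L^2(\Omega)}\le C(\mu^+,\mu^-)\,h\left(\|u\|_{H^2(\Omega\setminus\Gamma)}+\|p\|_{H^1(\Omega\setminus\Gamma)}\right)
\end{equation}
uniformly in the position of the interface; the subscript $h$ on a differential operator means that it acts elementwise. The mini IFE method of \cite{JLZ} covers $d=3$ and surface forces, again with constants that may depend on $\mu^\pm$. Recently, Ji and Wang \cite{JW} obtained a pressure-robust method for $d=2$, including surface tension, on the space of \cite{JWCL}. Ren, Yu and Zhang \cite{RYZ} proved that the element is unisolvent for $d=3$ and observed optimal convergence numerically.

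Our purpose is to remove both the viscosities from the constant in \eqref{old} and the pressure from the velocity estimate. We construct a symmetric immersed $CR$-$P_0$ method for which, with $d=2,3$ and general $g$,
\begin{align}
\|\mu^\theta\eps_h(u-u_h)\|_{L^2(\Omega)}&\le Ch\,\|\mu^\theta\eps(u)\|_{H^1(\Omega\setminus\Gamma)}\qquad\text{for all }\theta\in[0,1],\label{i1}\\
\|p-p_h\|_{L^2(\Omega)}&\le Ch\left(\|\mu\eps(u)\|_{H^1(\Omega\setminus\Gamma)}+\|p\|_{H^1(\Omega\setminus\Gamma)}\right),\label{i2}\\
\|u-u_h\|_{L^2(\Omega)}&\le Ch^2\|\eps(u)\|_{H^1(\Omega\setminus\Gamma)}\qquad\text{if $\Omega$ is convex}.\label{i3}
\end{align}
The constant $C$, the penalty parameter and the admissible range of $h$ are independent of $\mu^\pm$ and of how $\Gamma$ cuts the mesh (Theorems \ref{thm:main} and \ref{thm:L2}). The cases $\theta=0,\frac12,1$ of \eqref{i1} control the strain, the energy and the viscous stress. To our knowledge, these are the first viscosity-independent estimates for an IFE method for \eqref{pb}, and the first for any unfitted method that are at the same time pressure-robust. Unlike \cite{JWCL,JW}, we require quasi-uniform meshes.

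Three points are new. The first is the global space: on interface elements we impose continuity of the face means of the polynomial belonging to the more viscous phase, instead of those of the whole function. Some change of the space is necessary, since Theorem \ref{thm:lock} shows that the space of \cite{JZ,JWCL,JW} locks. The second is Lemma \ref{lem:shear}, by which the shear strain of a divergence-free $CR$ function can be prescribed on all interface elements at once. It lets us decouple the two phases although the traction condition is built into the space. The third is a one-sided approximation of the interface, together with a velocity reconstruction, for which the consistency error of the more viscous phase involves only that phase.

We borrow ghost penalties from \cite{Bur,GSS}, divergence-conforming reconstructions of test functions from \cite{Lin,BLMS}, discrete level sets from \cite{Ji}, and the idea of testing with an extension from the more viscous phase from \cite{BGSS,CGO}. As in \cite{JW}, the velocity-dependent part of the pressure jump is moved into the velocity bilinear form.

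Section \ref{sec:pre} fixes the notation and Section \ref{sec:met} defines the method. Section \ref{sec:prop} studies the IFE space, and Section \ref{sec:ana} proves stability and the error estimates. Section \ref{sec:lock} contains the locking example.

\section{Preliminaries and notations}\label{sec:pre}
We write $(\cdot,\cdot)_\Lambda$ and $\|\cdot\|_\Lambda$ for the product and norm of $L^2(\Lambda)$, and $\|\cdot\|_{k,\Lambda}$ and $|\cdot|_{k,\Lambda}$ for the norm and seminorm of $H^k(\Lambda)$. We omit $\Lambda$ when it is $\Omega$. The weak solution of \eqref{pb} is the pair $(u,p)\in H_0^1(\Omega)^d\times L^2_0(\Omega)$ with $\nabla\cdot u=0$ and
\begin{equation}\label{weak}
(2\mu\eps(u),\eps(v))-(p,\nabla\cdot v)=(f,v)+(g,v)_\Gamma\qquad\forall v\in H_0^1(\Omega)^d .
\end{equation}
If $u$ is piecewise $H^2$, then $p$ is piecewise $H^1$ by the momentum equation.

Let $\T$ be a conforming mesh of open simplices, each of diameter at most $h$ and containing a ball of radius $\varrho h$. Fix a tubular neighborhood $\N=\{\operatorname{dist}(\cdot,\Gamma)<\delta_0\}\Subset\Omega$. Fix also $\varphi\in C^2(\overline\Omega)$ which has sign $\pm$ in $\Omega^\pm$, is the signed distance to $\Gamma$ in $\N$, and satisfies $|\varphi|\ge\delta_0$ elsewhere. In $\N$ we put
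\[
n=\nabla\varphi,\qquad P=\mathbb{I}-n\otimes n,\qquad \pi(x)=x-\varphi(x)n(x)\in\Gamma .
\]
Let $\varphi_h$ be continuous, piecewise linear and nonzero at all vertices, with
\begin{equation}\label{phih}
0<\varphi_h-\varphi\le c_0h^2,\qquad |\nabla(\varphi_h-\varphi)|\le c_0h .
\end{equation}
For example, add a suitable multiple of $h^2$ to the nodal interpolant of $\varphi$. Define
\[
\Omega_h^\pm=\{\pm\varphi_h>0\},\qquad\Gamma_h=\{\varphi_h=0\},\qquad\Sigma=\Omega^-\cap\Omega_h^+,
\]
as well as $\N_h=\{|\varphi|<2h\}$ and $\omega_h=\{\varphi<-2h\}$. The sign in \eqref{phih} gives $\Omega_h^+=\Omega^+\cup\Gamma\cup\Sigma$.

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\Omega$, $\Gamma$, $\varphi$, $\varrho$, $c_0$, the number $N_0$ in Definition \ref{def:split}, and the penalty parameter $\eta$. We always assume $h\le h_0$, where $h_0$ depends only on the same quantities. \emph{Neither $C$ nor $h_0$ depends on $\mu^\pm$.}

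In $\N$ the function $\varphi_h$ increases strictly along the normals of $\Gamma$. Hence $\pi:\Gamma_h\to\Gamma$ is a bi-Lipschitz bijection, with surface Jacobian $1+O(h)$, and $\Sigma$ consists of the segments from $x\in\Gamma_h$ to $\pi(x)$, of length at most $c_0h^2$. Integration along normals gives the usual strip estimates (cf.\ \cite{LMWZ}): for $\psi\in H^1(\N)$,
\begin{gather}
\|\psi\|_\Sigma+h\|\psi\|_{\Gamma_h}+\|\psi-\psi\circ\pi\|_{\Gamma_h}\lesssim h\|\psi\|_{1,\N},\label{strip1}\\
\|\psi\|_{\N_h}\lesssim h\|\nabla\psi\|_{\N_h}\qquad\text{if }\psi|_\Gamma=0.\label{strip2}
\end{gather}

A \emph{chain} is a sequence of elements in which consecutive members share a face.

\begin{definition}\label{def:split}
A partition $\T=\T^+\cup\T^0$ is admissible if
\begin{itemize}
\item[(a)] $\T^+$ contains all elements meeting $\Omega_h^+$, and $\T^0$ contains all elements meeting $\omega_h$;
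\item[(b)] each element of $\T^+$ is joined within $\T^+$ to an element contained in $\Omega^+$, and each element of $\T^0$ is joined within $\T^0$ to an element contained in $\omega_h$, by a chain of length at most $N_0$.
\end{itemize}
\end{definition}

This is no restriction on the mesh. Let $\T^-$ denote the set of elements meeting $\Omega_h^-$.

\begin{lemma}\label{lem:split}
An admissible partition exists with $N_0$ depending only on $\varrho$. On the standard Cartesian (Kuhn) triangulations, $\T^+$ can be taken to consist of just the elements meeting $\Omega_h^+$. Moreover, each element of $\T^-$ is joined within $\T^-$ to an element contained in $\omega_h$ by a chain of bounded length.
\end{lemma}
\begin{proof}
From a point $x$ with $|\varphi(x)|\le4h$ draw a segment of length $8h$ in the direction $\pm n(x)$. After an arbitrarily small translation it avoids all subsimplices of dimension $d-2$, so the elements it crosses form a chain of length bounded in terms of $\varrho$. Both $\pm\varphi$ and $\pm\varphi_h$ increase along the segment. The last element lies in $\Omega^+$ for the sign $+$ and in $\omega_h$ for the sign $-$. This proves the last assertion. It also proves (b) for the disjoint families $\mathcal F_1$ and $\mathcal F_2$ of elements meeting $\Omega_h^+$ and $\omega_h$, respectively, and shows that every other element is at bounded chain distance from $\mathcal F_1$.

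Put an element in $\T^+$ if its chain distance to $\mathcal F_1$ does not exceed that to $\mathcal F_2$, and in $\T^0$ otherwise. The assignment is constant along a shortest chain to the chosen family, so (b) holds.

For a Kuhn simplex with consecutive vertices $x_0,\dots,x_d$, the neighbor opposite $x_i$ is obtained by adding $x_{i-1}-2x_i+x_{i+1}$ to $x_i$ (indices modulo $d+1$). These $d+1$ vectors span $\mathbb{R}^d$ and sum to zero. Near $\Gamma$, one of these moves therefore lowers one vertex value of $\varphi_h$ by at least a fixed multiple of $h$ and keeps the others. Starting from an element in $\Omega_h^-$, boundedly many such moves lead into $\omega_h$ without leaving $\Omega_h^-$.
\end{proof}

We fix an admissible partition and call $\T^\Gamma=\T^+\cap\T^-$ the set of \emph{interface elements}. For the Cartesian choice above these are exactly the elements cut by $\Gamma_h$. In general some uncut elements may be included. Let $D^\pm$ and $D^\Gamma$ be the regions covered by $\T^\pm$ and $\T^\Gamma$. Then $\T^-=\T^\Gamma\cup\T^0$ and $D^\Gamma\subset\N_h$.

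For $s\in\{+,-,0\}$ let $\E^s$ be the set of faces, including boundary faces, all of whose adjacent elements lie in $\T^s$. A face between $T\in\T^+$ and $T'\in\T^0$ is a \emph{transition face}. Such a face lies in $\Omega_h^-$, and $T\in\T^\Gamma$. Each face $e$ has a unit normal $\nu$, outward on $\partial\Omega$. The jump $[v]$ is the trace from the element that $\nu$ leaves minus the other trace, and $\{v\}$ is the average. On $\partial\Omega$ we set $[v]=\{v\}=v$. We use the trace inequality (see, e.g., \cite{GO})
\begin{equation}\label{trace}
\|\psi\|_{\partial T}^2+\|\psi\|_{\Gamma_h\cap T}^2\lesssim h^{-1}\|\psi\|_T^2+h|\psi|_{1,T}^2 .
\end{equation}
For $T\in\T^\Gamma$ with incenter $x_T$, let $\langle\psi\rangle_T$ be the mean of $\psi$ over $\Gamma\cap B(\pi(x_T),h)$. The Poincar\'e and trace inequalities on the balls $B(\pi(x_T),3h)$, which contain $T$ and have bounded overlap, give
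\begin{equation}\label{patch}
\sum_{T\in\T^\Gamma}\|\psi-\langle\psi\rangle_T\|_T^2\lesssim h^2|\psi|_{1,\N}^2 .
\end{equation}

Let $X_h$ be the Crouzeix--Raviart space \cite{CR} of piecewise linear vector fields with $\int_e[v]=0$ on all faces. Let $Q_h$ be the space of piecewise constants of mean zero, and let $\Pi_0$ denote the elementwise mean. The $CR$ interpolation $\Pi$ preserves face means and satisfies $\nabla_h\Pi v=\Pi_0\nabla v$.

We use Bogovski\u{\i}'s theorem \cite[Section III.3]{Gal}: on a bounded Lipschitz domain $\Lambda$ and for $k=1,2$, every $q\in H_0^{k-1}(\Lambda)$ of mean zero is the divergence of some $v\in H_0^k(\Lambda)^d$ with $\|v\|_{k,\Lambda}\le C_\Lambda\|q\|_{k-1,\Lambda}$. The components of $\Omega^-$ are denoted by $\Omega_j^-$. Let $\RM^\pm$ be the space of fields on $\Omega^\pm\cup\N$ that are rigid motions on each component and vanish on the components touching $\partial\Omega$.

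\begin{lemma}\label{lem:ext}
Let $s\in\{+,-\}$ and $k\in\{1,2\}$, and let $v\in H^k(\Omega^s)^d$ vanish on $\partial\Omega\cap\partial\Omega^s$. There are $r\in\RM^s$ and $\tilde v\in (H^k(\Omega)\cap H_0^1(\Omega))^d$ with
\[
\tilde v=v-r\ \text{ in }\Omega^s,\qquad \|\tilde v\|_k\lesssim\|\eps(v)\|_{k-1,\Omega^s}.
\]
If $v$ is the restriction of a divergence-free field in $H_0^1(\Omega)^d$, then $\tilde v$ can be chosen divergence-free.
\end{lemma}
\begin{proof}
Second derivatives of $v$ are combinations of first derivatives of $\eps(v)$. So Korn's inequality gives $r$ with $\|v-r\|_{k,\Omega^s}\lesssim\|\eps(v)\|_{k-1,\Omega^s}$. Extend $v-r$ across $\Gamma$ and cut it off inside $\N$. In the divergence-free case, the divergence of this extension lies in $H_0^{k-1}$ of each component of the other phase. It has mean zero there, because neither $v$ nor $r$ has a net flux into that component. Remove it by Bogovski\u{\i}'s theorem.
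\end{proof}

Let $\W$ be the space of divergence-free $z\in H_0^1(\Omega)^d$ that are $H^2$ in both phases, and put
\[
M^\pm(z)=\|\eps(z)\|_{1,\Omega^\pm},\qquad M(z)=M^+(z)+M^-(z).
\]
We identify $z\in\W$ with the pair $(z^+,z^-)$, where $z^\pm$ is the divergence-free extension $\tilde v+r$ of $v=z|_{\Omega^\pm}$ to $\Omega^\pm\cup\N$. We also set $\xi^\pm(z)=2P\eps(z^\pm)n$ and $\xi(z)=\xi^-(z)-\xi^+(z)$ in $\N$. Then
\begin{equation}\label{extb}
\|\eps(z^\pm)\|_{1,\Omega^\pm\cup\N}+|z^\pm|_{2,\Omega^\pm\cup\N}+\|\xi^\pm(z)\|_{1,\N}\lesssim M^\pm(z).
\end{equation}

\section{The immersed $CR$-$P_0$ finite element method}\label{sec:met}
\subsection{The IFE space}
On $T\in\T^\Gamma$ define
\[
n_T=\frac{\nabla\varphi_h}{|\nabla\varphi_h|},\qquad \rho_T=\frac{\varphi_h}{|\nabla\varphi_h|},\qquad P_T=\mathbb{I}-n_T\otimes n_T,\qquad S_Tv=2P_T\eps(v)n_T .
\]
By \eqref{phih}, $|n_T-n|\lesssim h$ and $|\rho_T-\varphi|\lesssim h^2$ on $T$. We write $n_h$, $P_h$ for the piecewise constant fields with values $n_T$, $P_T$. For other elementwise quantities we simply drop the index $T$.

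Two linear fields $v^\pm$ agree on the hyperplane $\rho_T=0$ and have the same divergence if and only if
\begin{equation}\label{loc1}
v^-=v^++\rho_Tm_T\quad\text{for a constant vector } m_T\perp n_T .
\end{equation}
In that case $m_T=S_Tv^--S_Tv^+$. The discrete tangential traction condition is
\begin{equation}\label{loc2}
\mu^+S_Tv^+-\mu^-S_Tv^-=-g_T,\qquad g_T:=P_T\langle Pg\rangle_T .
\end{equation}
For $g=0$, \eqref{loc1}--\eqref{loc2} describe the velocities of the immersed $CR$-$P_0$ element of \cite{JZ,JWCL,RYZ}. The normal traction condition only fixes the pressure jump and is used in \eqref{ph} below.

To join the interface elements to $\T^0$ without loss of mass, we need a divergence-free substitute for $\rho m$. With row-wise divergence,
\[
\rho_Tm_T=\tfrac12\nabla\cdot(\varphi_h^2A_T),\qquad A_T:=|\nabla\varphi_h|^{-2}(m_T\otimes n_T-n_T\otimes m_T).
\]
At a vertex $x_i$ let $A_i$ be the arithmetic mean of $A_T$ over the interface elements having that vertex, and let $A_i=0$ if there are none. Let $B$ be the continuous piecewise linear matrix field with $B(x_i)=\varphi_h(x_i)A_i$, and set
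\[
K=\tfrac12\nabla\cdot(\varphi_hB).
\]
The field $K$ is piecewise linear. Moreover, $\mathbf 1_{\Omega_h^-}K=\frac12\nabla\cdot(\min(\varphi_h,0)B)$ is the divergence of a Lipschitz skew-symmetric matrix field. It is therefore divergence-free in $\Omega$ in the sense of distributions.

Let $\widehat V_h$ be the space of pairs $v=(v^+,v^-)$, with $v^\pm$ piecewise linear on $\T^\pm$, such that
\begin{itemize}
\item[(V1)] \eqref{loc1} holds on every $T\in\T^\Gamma$;
\item[(V2)] $\int_e[v^+]=0$ for $e\in\E^+$, and $\int_e[v^-]=0$ for $e\in\E^0$;
\item[(V3)] $\int_ev^-|_{T'}=\int_e(v^++K)|_T$ on every transition face $e$ between $T\in\T^\Gamma$ and $T'\in\T^0$.
\end{itemize}
As a function on $\Omega$, such a $v$ equals $v^\pm$ in $\Omega_h^\pm$. It is continuous in each element, and $\nabla_h\cdot v$ is constant in each element. The IFE spaces are
\[
V_h(g)=\{v\in\widehat V_h:\eqref{loc2}\text{ holds for all }T\in\T^\Gamma\},\qquad V_h=V_h(0),
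\]
and we put $Z_h=\{v\in V_h:\nabla_h\cdot v=0\}$. We regard $X_h$ as the subspace of $\widehat V_h$ on which $m=0$. Note that
\begin{equation}\label{sub}
U\in X_h\ \text{ and }\ S_TU=0\ \ \forall T\in\T^\Gamma\qquad\Longrightarrow\qquad U\in V_h .
\end{equation}

\subsection{The IFE method}
A linear field $y$ on a simplex is determined by its normal traces, which can be arbitrary linear functions on the faces, and
\begin{equation}\label{bdm}
\|y\|_T\lesssim h^{1/2}\|y\cdot\nu\|_{\partial T}.
\end{equation}
On $T\in\T^+$ let $Lv^+$ be the linear field whose normal trace is $(\{v^+\}-v^+|_T)\cdot\nu$ on interior faces in $\E^+$, is $-v^+\cdot\nu$ on boundary faces, and is zero on transition faces. It depends only on the jumps of $v^+$, and $Lz^+=0$ for $z\in\W$. Put $R^+v^+=v^++Lv^+$. The reconstruction of $v\in\widehat V_h$ is
\[
Rv=R^+v^++\mathbf 1_{\Omega_h^-}K\qquad\text{in }D^+ .
\]
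On $T'\in\T^0$, $Rv$ is the linear field whose normal trace is $\{v^-\}\cdot\nu$ on interior faces in $\E^0$, is zero on boundary faces, and is $(v^++K)|_T\cdot\nu$ on a transition face shared with $T$.

Let $e^\pm=e\cap\{\pm\varphi_h>0\}$, and let $\E^{\pm,\Gamma}$ be the set of faces in $\E^\pm$ that belong to an interface element. Define
\begin{align*}
J^\pm(w,v)&=\sum_{e\in\E^\pm}h^{-1}([w^\pm],[v^\pm])_e+\sum_{e\in\E^{\pm,\Gamma}}h([\eps(w^\pm)],[\eps(v^\pm)])_e,\\
b^\pm(w,v)&=\sum_{e\in\E^\pm}(\{2\eps(w^\pm)\nu\},[v^\pm])_{e^\pm}\pm(2n_h\cdot\eps(w^\pm)n_h,\,Lv^+\cdot n_h)_{\Gamma_h},\\
a^\pm(w,v)&=(2\eps_h(w^\pm),\eps_h(v^\pm))_{\Omega_h^\pm}-b^\pm(w,v)-b^\pm(v,w)+\eta J^\pm(w,v),\\
a_h(w,v)&=\mu^+a^+(w,v)+\mu^-a^-(w,v).
\end{align*}
For $y$ piecewise linear on $\T^+$, let $\check y$ be the function on $\Gamma$ given on $\pi(\Gamma_h\cap T)$ by the polynomial $y|_T$. The load is
\[
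F_h(v)=(f,Rv)+(g\cdot n,R^+v^+\cdot n)_\Gamma+(Pg,\check v^+)_\Gamma .
\]
The method is: find $(u_h,\bar p_h)\in V_h(g)\times Q_h$ such that
\begin{equation}\label{method}
a_h(u_h,v)-(\bar p_h,\nabla_h\cdot v)=F_h(v),\qquad (q,\nabla_h\cdot u_h)=0\qquad\forall (v,q)\in V_h\times Q_h .
\end{equation}
The IFE pressure $p_h$ equals $\bar p_h$ outside $D^\Gamma$. On $T\in\T^\Gamma$ it is
\begin{equation}\label{ph}
\begin{gathered}
p_h=\bar p_h+j_T\big(\mathbf 1_{\Omega_h^+}-\Pi_0\mathbf 1_{\Omega_h^+}\big),\\
j_T=2n_T\cdot\big(\mu^+\eps(u_h^+)-\mu^-\eps(u_h^-)\big)n_T+\langle g\cdot n\rangle_T .
\end{gathered}
\end{equation}
The matrix involves planar cuts only, and by (V2) the face terms in $b^\pm$ vanish away from interface elements. The integrals in $F_h$ are assumed to be evaluated exactly.

\section{Properties of the IFE}\label{sec:prop}
For sums of an element of $\W$ and a piecewise linear pair, define
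\[
|v|_\pm^2=\sum_{T\in\T^\pm}\left(\|\eps(v^\pm)\|_T^2+h^2|v^\pm|_{2,T}^2\right)+J^\pm(v,v),\qquad \tn{v}=|v|_++|v|_- .
\]
We apply $|\cdot|_+$ and $J^+$ also to single fields on $\T^+$; they vanish on $\RM^+$. Standard inverse and interpolation estimates give, for piecewise linear $v$, for $U\in X_h$ and for $z\in\W$,
\begin{equation}\label{std}
|v|_\pm\lesssim h^{-1}\|v^\pm\|_{D^\pm},\qquad \tn{U}\lesssim\|\nabla_hU\|,\qquad |z-\Pi z|_\pm\lesssim hM^\pm(z),
\end{equation}
where $\Pi z=(\Pi z^+,\Pi z^-)$. Korn's inequality for elementwise $H^1$ fields \cite{Bre} states that
\begin{equation}\label{korn}
\|\nabla_hv\|^2\lesssim\|\eps_h(v)\|^2+\sum_eh^{-1}\|[v]\|_e^2,
\end{equation}
where the sum runs over all faces. Hence $\tn{\cdot}$ is a norm on $\widehat V_h$.

\subsection{Unisolvence and the reconstruction}
The degrees of freedom are the means over interior faces, taken of $v^+$ on faces of elements of $\T^+$ and of $v^-$ on the other faces.

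\begin{lemma}\label{lem:uni}
Any values of the degrees of freedom and any vectors $m_T\perp n_T$ determine a unique $v\in\widehat V_h$. Any values of the degrees of freedom determine a unique $v\in V_h(g)$. In particular, $\dim V_h=\dim X_h$.
\end{lemma}
\begin{proof}
The degrees of freedom determine $v^+$ as for the $CR$ element. Then $m$ determines $K$, and also $v^-$ on $\T^\Gamma$. Condition (V3) supplies the missing face means on $\T^0$. Finally, \eqref{loc2} is equivalent to $\mu^-m_T=(\mu^+-\mu^-)S_Tv^++g_T$.
\end{proof}

\begin{lemma}\label{lem:R}
Let $v\in\widehat V_h$. Then $Rv\in H(\operatorname{div};\Omega)$, $Rv\cdot\nu=0$ on $\partial\Omega$, and $\nabla\cdot Rv=\nabla_h\cdot v$. The integrals $\int_{\Omega_j^-}\nabla_h\cdot v$ depend only on $v^+$ modulo $\RM^+$. For every $z\in\W$,
\begin{align}
\|Lv^+\|_{D^+}&\lesssim hJ^+(v,v)^{1/2},\label{Lb}\\
\|K-\rho m\|_{D^\Gamma}&\lesssim h\|m-\xi(z)\|_{D^\Gamma}+h^2M(z),\label{Kb}\\
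\|Rv-v\|&\lesssim h\tn{z-v}+h^2M(z).\label{Rb}
\end{align}
\end{lemma}
\begin{proof}
The normal traces of $Rv$ match by construction. By (V2) and (V3), the normal traces of $Lv^+$ on $\T^+$ and of $Rv-v^-$ on $\T^0$ have mean zero on each face. Since $\mathbf 1_{\Omega_h^-}K$ is divergence-free, $\nabla\cdot Rv=\nabla_h\cdot v$. As $\Gamma\subset\Omega_h^+$,
\[
\int_{\Omega_j^-}\nabla_h\cdot v=\int_{\Gamma\cap\partial\Omega_j^-}R^+v^+\cdot n .
\]
For $r\in\RM^+$ we have $R^+r=r$, and a rigid motion has no flux through a closed hypersurface. This proves the assertion on the integrals. Estimate \eqref{Lb} follows from \eqref{bdm}.

Let $\xi=\xi(z)$ and $A=\xi\otimes n-n\otimes\xi$. Then $\|A\|_{1,\N}\lesssim M(z)$ and $\|A_T-A\|_T\lesssim\|m-\xi\|_T+h\|\xi\|_T$. On $T$ we have $K-\rho m=\frac12\nabla\cdot(\varphi_h(B-\varphi_hA_T))$, where $|\varphi_h|\lesssim h$ and the linear field $B-\varphi_hA_T$ has vertex values $\varphi_h(x_i)(A_i-A_T)$. Thus $|K-\rho m|\lesssim h\max_i|A_i-A_T|$, the maximum being over the vertices of $T$. Comparing with the mean of $A$ over $B(x_i,h)$ gives
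\[
h^{d/2}|A_i-A_T|\lesssim\sum_{T'\in\T^\Gamma,\ x_i\in\overline{T'}}\|A_{T'}-A\|_{T'}+h|A|_{1,B(x_i,h)} .
\]
Squaring and summing proves \eqref{Kb}.

In $D^+$ we have $Rv-v=Lv^++\mathbf 1_{\Omega_h^-}(K-\rho m)$. On $\T^0$ the normal traces of $Rv-v$ are bounded by $|[v^-]|$, plus $|(K-\rho m)|_T|$ on transition faces. Therefore
\[
\|Rv-v\|\lesssim hJ^+(v,v)^{1/2}+hJ^-(v,v)^{1/2}+\|K-\rho m\|_{D^\Gamma}.
\]
Now $J^\pm(v,v)=J^\pm(z-v,z-v)$, and $m=S(v^--v^+)$ gives $\|m-\xi\|_{D^\Gamma}\lesssim\tn{z-v}+hM(z)$. This proves \eqref{Rb}.
\end{proof}

\subsection{Liftings and a discrete extension}
For $v\in V_h$ we have $Sv^-=t^{-1}Sv^+$. A given $v^+$ therefore has in general no extension in $V_h$ that is bounded uniformly in $t$. The next lemma removes this obstacle.

\begin{lemma}\label{lem:shear}
For any vectors $s_T\perp n_T$, $T\in\T^\Gamma$, there is $c\in X_h$ with
\[
\nabla_h\cdot c=0,\qquad S_Tc=s_T\quad\forall T\in\T^\Gamma,\qquad\|\nabla_hc\|\lesssim\|s\|_{D^\Gamma}.
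\]
\end{lemma}
\begin{proof}
Fix $T\in\T^\Gamma$. Let $(y',y_d)\in\mathbb{R}^{d-1}\times\mathbb{R}$ be the coordinates of $(x-x_T)/h$ in an orthonormal frame with last vector $n_T$. Let $\nabla'$, $\Delta'$ and $\partial_d$ refer to these coordinates. Take a fixed $\beta\in C_c^\infty(\{|y|<\varrho\})$ with integral one, and regard $\hat s=h^{-d}|T|s_T$ as a vector in $\mathbb{R}^{d-1}$. Define a scalar $\psi$ and an $\mathbb{R}^{d-1}$-valued $\Psi$, both vanishing for $y_d\le-1$, by
\[
\partial_d^2\psi-\Delta'\psi=\hat s\cdot\nabla'\beta,\qquad \partial_d^2\Psi=\beta\hat s+\nabla'\psi .
\]
The first equation is the wave equation with time $y_d$. So $\psi$, and hence $\Psi$, is smooth and supported in $\{|y'|\le y_d+2\}$. Since $\partial_d^2(\nabla'\cdot\Psi-\psi)=0$, we have $\nabla'\cdot\Psi=\psi$.

Let $\chi(y_d)$ be a fixed smooth function equal to $1$ for $y_d\le5$ and to $0$ for $y_d\ge6$. In the chosen frame, set
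\[
\zeta_T=h\big(\partial_d(\chi\Psi),\,-\chi\psi\big).
\]
This field is divergence-free and supported in $\overline{B(x_T,10h)}\subset\N$. It depends linearly on $s_T$, and $|\nabla\zeta_T|\lesssim|s_T|$. Where $y_d\le5$,
\begin{equation}\label{wave}
2P_T\eps(\zeta_T)n_T=\partial_d^2\Psi-\nabla'\psi=\beta\hat s .
\end{equation}
A point $x\in D^\Gamma$ in that ball satisfies $hy_d=\varphi(x)-\varphi(x_T)+O(h^2)\le5h$. Hence \eqref{wave} holds on all of $D^\Gamma$. Its right-hand side is supported in $T$ and has mean $s_T$ there.

If $T'\in\T^\Gamma$ meets the ball, then $|n_{T'}-n_T|\lesssim h$. Since $\Pi$ preserves mean gradients, it follows that
\[
|S_{T'}\Pi\zeta_T-\delta_{TT'}s_T|\lesssim h|s_T| .
\]
For all other $T'$ we have $S_{T'}\Pi\zeta_T=0$. The balls have bounded overlap, so the linear map $Ys=\sum_T\Pi\zeta_T\in X_h$ satisfies
\[
\nabla_h\cdot Ys=0,\qquad\|\nabla_hYs\|\lesssim\|s\|_{D^\Gamma},\qquad\|SYs-s\|_{D^\Gamma}\lesssim h\|s\|_{D^\Gamma}.
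\]
For $h\le h_0$ the map $SY$ thus has an inverse of norm at most $2$. Take $c=Y(SY)^{-1}s$.
\end{proof}

The following inf-sup property of $\T^0$ is in the spirit of \cite{GO}.

\begin{lemma}\label{lem:div}
Let $q\in Q_h$ vanish in $D^+$ and have mean zero on each $\Omega_j^-$. There is $U\in X_h$ vanishing in $D^+$ with $\nabla_h\cdot U=q$ and $\|\nabla_hU\|\lesssim\|q\|$.
\end{lemma}
\begin{proof}
For $T\in\T^0$ take the chain of Definition \ref{def:split}(b), which stays in one $\Omega_j^-$. Transport the flux $\int_Tq$ along it, using the $CR$ basis functions of the faces crossed, multiplied by their normals. The resulting field has broken $H^1$ seminorm $\lesssim h^{-d/2}|\int_Tq|\lesssim\|q\|_T$, and the chains have bounded overlap. This reduces the problem to the case where $q$ is supported in elements contained in $\omega_h$.

Let $\chi$ be a fixed smooth function supported in $(-\delta_0,\delta_0)$ with $\chi(0)=1$. The map $x\mapsto x-2h\chi(\varphi(x))n(x)$ is a $C^1$ diffeomorphism of $\Omega_j^-$ onto $\omega_h\cap\Omega_j^-$ with derivative $\mathbb{I}+O(h)$. By a change of variables, the inf-sup constants of the divergence on these two domains differ by $O(h)$. Hence there is $\zeta\in H_0^1(\omega_h)^d$ with $\nabla\cdot\zeta=q$ and $\|\nabla\zeta\|\lesssim\|q\|$. Take $U=\Pi\zeta$. It vanishes in $D^+$ because no element of $\T^+$ meets $\omega_h$.
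\end{proof}

For $v$ piecewise linear on $\T^+$ we define a piecewise linear nodal average $\mathcal Av$. At a vertex, group the adjacent elements of $\T^+$ into classes connected through faces containing that vertex, and average the values of $v$ within each class. At vertices on $\partial\Omega$ use the value zero. Then $\mathcal Av$ has no jumps on $\E^+$. Writing differences of vertex values as sums of jumps gives
\begin{equation}\label{osw}
\|v-\mathcal Av\|_{D^+}\lesssim hJ^+(v,v)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:dext}
Let $v$ be piecewise linear on $\T^+$ with $\int_e[v]=0$ for $e\in\E^+$. There are $r\in\RM^+$ and $U\in X_h$ with $U=v-r$ in $D^+$ and $\|\nabla_hU\|\lesssim|v|_+$. If $v=w^+$ for some $w\in Z_h$, we can also achieve $\nabla_h\cdot U=0$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:ext}, applied to $\mathcal Av|_{\Omega^+}$, gives $r\in\RM^+$ and $\zeta\in H_0^1(\Omega)^d$ with $\zeta=\mathcal Av-r$ in $\Omega^+$. By \eqref{osw}, $\|\zeta\|_1\lesssim|v|_+$. Let $y=v-r-\Pi\zeta$ on $\T^+$. Then $|y|_+\lesssim|v|_+$, and $y=v-\mathcal Av$ on elements contained in $\Omega^+$.

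A rigid motion that vanishes on a face is zero. So for $T,T'\in\T^+$ with a common face $e$, scaling gives
\[
\|y\|_T\lesssim\|y\|_{T'}+h^{1/2}\|[y]\|_e+h\|\eps(y)\|_T .
\]
Following the chains of Definition \ref{def:split}(b) and using \eqref{osw}, we get $\|y\|_{D^+}\lesssim h|v|_+$. Extend $y$ to an element of $X_h$ by setting the remaining face means to zero. Then $U=\Pi\zeta+y$ satisfies the first assertion, by an inverse estimate.

If $v=w^+$ with $w\in Z_h$, then $\nabla_h\cdot U$ vanishes in $D^+$. By Lemma \ref{lem:R} it has mean zero on each $\Omega_j^-$. Remove it by Lemma \ref{lem:div}.
\end{proof}

\subsection{Approximation capabilities of the IFE space}
\begin{theorem}\label{thm:app}
Suppose the solution of \eqref{weak} satisfies $u\in\W$. There is $u_I\in V_h(g)$ with $\nabla_h\cdot u_I=0$ and
\[
|u-u_I|_+\lesssim h\big(M^+(u)+tM^-(u)\big),\qquad\tn{u-u_I}\lesssim hM(u).
\]
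\end{theorem}
\begin{proof}
We omit the argument $u$ of $M^\pm$, $M$, $\xi^\pm$ and $\xi$.

\emph{Step 1: the traction condition.} On $\Gamma$ we have $Pg=\mu^-\xi^--\mu^+\xi^+$. Hence
\[
\begin{aligned}
s_T&:=tS_T\Pi u^--S_T\Pi u^+-g_T/\mu^+\\
&\phantom{:}=t\big(S_T\Pi u^--P_T\langle\xi^-\rangle_T\big)-\big(S_T\Pi u^+-P_T\langle\xi^+\rangle_T\big).
\end{aligned}
\]
By \eqref{patch} and \eqref{extb}, both $S_T\Pi u^\pm$ and $P_T\langle\xi^\pm\rangle_T$ differ from $\xi^\pm$ by $O(hM^\pm)$ in $L^2(D^\Gamma)$. Lemma \ref{lem:shear} therefore gives $c\in X_h$ with $\nabla_h\cdot c=0$, $Sc=s$ and
\begin{equation}\label{cb}
\tn{c}\lesssim\|s\|_{D^\Gamma}\lesssim h(M^++tM^-).
\end{equation}
Put $m=S(\Pi u^--\Pi u^+)-s$, so that $\|m-\xi\|_{D^\Gamma}\lesssim hM$. Let $w\in\widehat V_h$ have this $m$ and the degrees of freedom of $(u^+,u^-)$. Then $w^+=\Pi u^+$, and
\[
S_T(w+c)^+=tS_T\Pi u^--g_T/\mu^+,\qquad S_T(w+c)^-=S_T\Pi u^- .
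\]
Thus $w+c\in V_h(g)$.

\emph{Step 2: the less viscous phase.} The field $y=u^--u^+$ is divergence-free in $\N$ and vanishes on $\Gamma$, so $\nabla y=\xi\otimes n$ on $\Gamma$. Two applications of \eqref{strip2} give
\[
\|y-\varphi\xi\|_{\N_h}\lesssim h\|\nabla y-\xi\otimes n\|_{\N_h}+h\|\varphi\nabla\xi\|_{\N_h}\lesssim h^2M .
\]
In $D^\Gamma$ we have $w^--u^-=(\Pi u^+-u^+)+(\rho m-\varphi\xi)+(\varphi\xi-y)$, and each term is $O(h^2M)$ in $L^2(D^\Gamma)$. Together with \eqref{Kb}, this yields
\[
\|w^--\Pi u^-\|_{D^\Gamma}+\|K-\rho m\|_{D^\Gamma}\lesssim h^2M .
\]
On $\T^0$ the face means of $w^--\Pi u^-$ vanish, except on transition faces. There, by (V3), they are the means of the polynomial $(w^--\Pi u^-+K-\rho m)|_T$ of the adjacent interface element. Hence $\|w^--\Pi u^-\|_{D^-}\lesssim h^2M$, and \eqref{std} gives $|u-w|_-\lesssim hM$.

\emph{Step 3: the divergence.} The function $q=\nabla_h\cdot w$ vanishes in $D^+$, and $\|q\|\lesssim hM$. By construction, $u^+$ is the sum of an element of $\RM^+$ and a divergence-free $\tilde u\in H_0^1(\Omega)^d$. So $w^+$ agrees modulo $\RM^+$ with $\Pi\tilde u\in X_h$, whose elementwise divergence is zero. By Lemma \ref{lem:R}, $q$ has mean zero on each $\Omega_j^-$. Take $U$ from Lemma \ref{lem:div} and put $u_I=w+c-U$. Then $u_I\in V_h(g)$ by \eqref{sub}, and $u_I^+=\Pi u^++c$. The estimates follow from \eqref{std}, \eqref{cb} and Step 2.
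\end{proof}

\section{Analysis of the IFE method}\label{sec:ana}
\subsection{Boundedness and coercivity}
\begin{lemma}\label{lem:coer}
For $w,v\in\W+\widehat V_h$,
\begin{equation}\label{bd}
|a^+(w,v)|\lesssim|w|_+|v|_+,\qquad|a^-(w,v)|\lesssim\tn{w}\,\tn{v}.
\end{equation}
There is $\eta_0$, independent of $h$, of $\mu^\pm$ and of how $\Gamma$ cuts the mesh, such that for $\eta\ge\eta_0$
\begin{equation}\label{coer}
a^+(v,v)+\vartheta a^-(v,v)\gtrsim|v|_+^2+\vartheta|v|_-^2\qquad\forall v\in\widehat V_h,\quad\vartheta\in[0,1].
\end{equation}
\end{lemma}
\begin{proof}
Put $Y_\pm=J^\pm(v,v)^{1/2}$. By \eqref{trace} and \eqref{Lb}, $|b^\pm(w,v)|\lesssim|w|_\pm(Y_\pm+Y_+)$. This gives \eqref{bd}.

Let $v\in\widehat V_h$ and $X_\pm=\|\eps_h(v^\pm)\|_{\Omega_h^\pm}$. By Definition \ref{def:split} and Lemma \ref{lem:split}, each interface element is joined to an element contained in $\Omega_h^\pm$ by a chain in $\T^\pm$ of bounded length. If we stop at the first element outside $\T^\Gamma$, only faces in $\E^{\pm,\Gamma}$ are crossed. As $\eps_h(v^\pm)$ is piecewise constant, we obtain $|v|_\pm\lesssim X_\pm+Y_\pm$. Young's inequality now gives, with $C_1$ independent of $\eta$,
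\[
a^+(v,v)\ge X_+^2+(\eta-C_1)Y_+^2,\qquad a^-(v,v)\ge X_-^2+(\eta-C_1)Y_-^2-C_1Y_+^2 .
\]
Take $\eta_0=2C_1+1$.
\end{proof}
From now on $\eta\ge\eta_0$ is fixed.

\subsection{The stability}
\begin{lemma}\label{lem:infsup}
For each $q\in Q_h$ there is $v\in V_h$ with $\nabla_h\cdot v=q$ and $\tn{v}\lesssim\|q\|$. Problem \eqref{method} has a unique solution, and $\nabla_h\cdot u_h=0$.
\end{lemma}
\begin{proof}
Take $\zeta\in H_0^1(\Omega)^d$ with $\nabla\cdot\zeta=q$ and $\|\zeta\|_1\lesssim\|q\|$, and take $c$ from Lemma \ref{lem:shear} with $Sc=S\Pi\zeta$. By \eqref{sub} and \eqref{std}, $v=\Pi\zeta-c$ has the stated properties. The set $V_h(g)$ is a translate of $V_h$ by Lemma \ref{lem:uni}, and $a_h$ is positive definite on $V_h$ by \eqref{coer}. So \eqref{method} is uniquely solvable. Finally, $\nabla_h\cdot u_h\in Q_h$ by Lemma \ref{lem:R}, and hence it vanishes.
\end{proof}

The next theorem controls the two phases separately. It is stronger than the energy estimate given by \eqref{coer}.

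\begin{theorem}\label{thm:stab}
Let $w\in Z_h$ satisfy $a_h(w,v)=\mu^+\ell^+(v)+\mu^-\ell^-(v)$ for all $v\in Z_h$, where $|\ell^+(v)|\le\alpha|v|_+$ and $|\ell^-(v)|\le\beta\tn{v}$. Then
\[
|w|_+\lesssim\alpha+t\beta,\qquad\tn{w}\lesssim\alpha+\beta .
\]
\end{theorem}
\begin{proof}
Division by $\mu^+$ gives
\begin{equation}\label{sc}
a^+(w,v)+ta^-(w,v)=\ell^+(v)+t\ell^-(v)\qquad\forall v\in Z_h .
\end{equation}
Let $U$ be the divergence-free extension of $w^+$ from Lemma \ref{lem:dext}. Take $c$ from Lemma \ref{lem:shear} with $Sc=SU$, and note that $SU=Sw^+=tSw^-$. Then $\tn{c}\lesssim\min(|w|_+,t|w|_-)$. By \eqref{sub}, $y=U-c$ belongs to $Z_h$. Since $w^+-y^+-c\in\RM^+$,
\begin{equation}\label{yb}
\tn{y}\lesssim|w|_+,\qquad|w-y|_+\lesssim t\tn{w}.
\end{equation}

First take $v=y$ in \eqref{sc}. By \eqref{coer} with $\vartheta=0$,
\[
|w|_+^2\lesssim a^+(w,w)=\ell^+(y)+t\ell^-(y)-ta^-(w,y)+a^+(w,w-y).
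\]
With \eqref{bd} and \eqref{yb} this gives
\begin{equation}\label{s1}
|w|_+\lesssim\alpha+t\beta+t\tn{w}.
\end{equation}
Next take $v=w-y$. Then
\[
a^-(w,w-y)=\ell^-(w-y)+t^{-1}\big(\ell^+(w-y)-a^+(w,w-y)\big)\lesssim(\alpha+\beta+|w|_+)\tn{w}.
\]
Also $a^+(w,w)+a^-(w,y)\lesssim|w|_+\tn{w}$. Adding these two inequalities and using \eqref{coer} with $\vartheta=1$, we get
\begin{equation}\label{s2}
\tn{w}\lesssim\alpha+\beta+|w|_+ .
\end{equation}
There is $t_0>0$, depending only on the constants in \eqref{s1} and \eqref{s2}, such that these two estimates imply the assertion for $t\le t_0$. For $t>t_0$, take $v=w$ in \eqref{sc} and use \eqref{coer} with $\vartheta=t$. This gives $\tn{w}\lesssim\alpha+\beta\lesssim\alpha+t\beta$.
\end{proof}

\subsection{A priori error estimates}
The consistency estimate below contains an arbitrary comparison function $z$. The choice $z=0$ serves for the first-order estimates, and other choices serve for the duality argument.

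\begin{lemma}\label{lem:cons}
Suppose the solution of \eqref{weak} satisfies $u\in\W$. For $v\in\widehat V_h$,
\begin{equation}\label{cons}
a_h(u,v)-(p,\nabla_h\cdot v)-F_h(v)=\mu^+E_u^+(v)+\mu^-E_u^-(v)=:E_u(v),
\end{equation}
where the linear functionals $E^\pm_u$ satisfy, for every $z\in\W$,
\[
\begin{aligned}
|E_u^+(v)|&\lesssim hM^+(u)\big(|z-v|_++hM^+(z)\big),\\
|E_u^-(v)|&\lesssim hM^-(u)\big(\tn{z-v}+hM(z)\big).
\end{aligned}
\]
\end{lemma}
\begin{proof}
\emph{Step 1: the identity.} For a symmetric $\tau\in H^1(\N)^{d\times d}$ and $y$ piecewise linear on $\T^+$, put
\begin{align*}
I(\tau,y)&=(P\tau n,\check y)_\Gamma+(n\cdot\tau n,R^+y\cdot n)_\Gamma,\\
I_h(\tau,y)&=(P_h\tau n_h,y)_{\Gamma_h}+(n_h\cdot\tau n_h,R^+y\cdot n_h)_{\Gamma_h},\\
G(\tau,y)&=(\nabla\cdot\tau,R^+y)_\Sigma+I_h(\tau,y)-I(\tau,y).
\end{align*}
Let $\tau^\pm=2\eps(u^\pm)$. Neither $u^\pm$ nor $\tau^\pm$ jumps across faces, and $v^-=v^+$ on $\Gamma_h$. Integration by parts on the sets $T\cap\Omega_h^\pm$ therefore gives
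\[
a^\pm(u,v)=-(\nabla\cdot\tau^\pm,v)_{\Omega_h^\pm}\mp I_h(\tau^\pm,v^+).
\]
By \eqref{pb}, $f=-\mu^\pm\nabla\cdot\tau^\pm+\nabla p$ in $\Omega^\pm$ and $g=(\mu^-\tau^--\mu^+\tau^+)n+[p]_\Gamma n$ on $\Gamma$. By Lemma \ref{lem:R},
\begin{equation}\label{grad}
(\nabla p,Rv)_{\Omega\setminus\Gamma}+([p]_\Gamma,R^+v^+\cdot n)_\Gamma=-(p,\nabla_h\cdot v).
\end{equation}
Hence
\[
F_h(v)+(p,\nabla_h\cdot v)=\sum_\pm\mu^\pm\big(-(\nabla\cdot\tau^\pm,Rv)_{\Omega^\pm}\mp I(\tau^\pm,v^+)\big).
\]
Since $Rv=R^+v^+$ in $\Sigma$, we obtain \eqref{cons} with
\[
E_u^\pm(v)=(\nabla\cdot\tau^\pm,Rv-v)_{\Omega_h^\pm}\mp G(\tau^\pm,v^+).
\]
In $\Omega_h^+$ we have $Rv-v=Lv^+$. So the first term is bounded as required by \eqref{Lb} for the sign $+$ and by \eqref{Rb} for the sign $-$. With $\delta=|z-v|_+$, it remains to prove
\begin{equation}\label{Gb}
|G(\tau,v^+)|\lesssim h\|\tau\|_{1,\N}\big(\delta+hM^+(z)\big).
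\end{equation}
We may assume $\|\tau\|_{1,\N}=1$. Split $v^+=\zeta+y$ with $\zeta=\mathcal Av^+$. By \eqref{osw}, \eqref{Lb} and \eqref{std},
\begin{equation}\label{ysmall}
\|y\|_{D^+}+\|R^+y\|_{D^+}\lesssim h\delta,\qquad|z^+-\zeta|_+\lesssim\delta .
\end{equation}

\emph{Step 2: the continuous part.} We have $R^+\zeta=\zeta$. The outer normal of $\Sigma$ is $n$ on $\Gamma$ and $-n_h$ on $\Gamma_h$. Thus
\[
G(\tau,\zeta)=-(\tau,\eps(\zeta))_\Sigma+(P\tau n,\zeta-\check\zeta)_\Gamma .
\]
By \eqref{strip1}, $\|\tau\|_\Sigma\lesssim h$ and $\|\eps(\zeta)\|_\Sigma\lesssim\delta+hM^+(z)$, which bounds the first term.

On an interior face $e\in\E^+$ the jump $[\nabla\zeta]$ has rank at most one. So $|[\nabla\zeta]|\lesssim|[\eps(\zeta)]|=|[\eps(\zeta-z^+)]|$, and \eqref{trace} gives $\sum_eh^d|[\nabla\zeta]_e|^2\lesssim\delta^2$. For almost every $x\in\Gamma_h\cap T$, the segment from $x$ to $\pi(x)$ crosses a chain in $\T^+$ of bounded length. Integrating $\nabla\zeta-\nabla(\zeta|_T)$ along it, we see that $|(\zeta-\check\zeta)(\pi(x))|$ is at most $c_0h^2$ times the sum of $|[\nabla\zeta]_e|$ over the faces crossed. Therefore $\|\zeta-\check\zeta\|_\Gamma\lesssim h^{3/2}\delta$, which bounds the second term.

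\emph{Step 3: the remainder.} By \eqref{ysmall}, $|(\nabla\cdot\tau,R^+y)_\Sigma|\lesssim h\delta$. Inverse estimates give
\[
\|y\|_{\Gamma_h}+h\|\nabla_hy\|_{\Gamma_h}+\|R^+y\|_{\Gamma_h}\lesssim h^{1/2}\delta,\qquad\|\nabla\cdot R^+y\|_{D^+}\lesssim\delta .
\]
Pull the tangential part of $I(\tau,y)$ back to $\Gamma_h$. The Jacobian is $1+O(h)$, we have $\|P_h\tau n_h-(P\tau n)\circ\pi\|_{\Gamma_h}\lesssim h$ by \eqref{strip1}, and $|y-\check y\circ\pi|\lesssim h^2|\nabla_hy|$. So the tangential parts of $I_h(\tau,y)$ and $I(\tau,y)$ differ by $O(h^{3/2}\delta)$.

Since $R^+y$ has continuous normal components, the difference of the normal parts equals
\[
(n_h\cdot\tau n_h-n\cdot\tau n,R^+y\cdot n_h)_{\Gamma_h}-(\nabla(n\cdot\tau n),R^+y)_\Sigma-(n\cdot\tau n,\nabla\cdot R^+y)_\Sigma .
\]
By \eqref{strip1} and the bounds above, each term is $O(h\delta)$. This proves \eqref{Gb}.
\end{proof}

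We can now prove the main result. The errors in \eqref{m2}--\eqref{m4} are measured on the exact phases and with the exact viscosity.

\begin{theorem}\label{thm:main}
Let $(u,p)$ solve \eqref{weak}, with $u$ piecewise $H^2$, and let $(u_h,p_h)$ be given by \eqref{method} and \eqref{ph}. With constants independent of $h$, of $\mu^\pm$ and of how $\Gamma$ cuts the mesh,
\begin{gather}
|u-u_h|_+\lesssim h\Big(M^+(u)+\frac{\mu^-}{\mu^+}M^-(u)\Big),\qquad\tn{u-u_h}\lesssim hM(u),\label{m1}\\
\|\nabla_h(u-u_h)\|\lesssim h\|\eps(u)\|_{1,\Omega\setminus\Gamma},\label{m2}\\
\|\mu^\theta\eps_h(u-u_h)\|\lesssim h\|\mu^\theta\eps(u)\|_{1,\Omega\setminus\Gamma}\qquad\forall\theta\in[0,1],\label{m3}\\
\|p-p_h\|\lesssim h\big(\|\mu\eps(u)\|_{1,\Omega\setminus\Gamma}+\|p\|_{1,\Omega\setminus\Gamma}\big).\label{m4}
\end{gather}
If every component of $\Omega^+$ touches $\partial\Omega$, then $\eps_h$ may be replaced by $\nabla_h$ in \eqref{m3}.
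\end{theorem}
\begin{proof}
We omit the argument $u$ of $M^\pm$ and $M$. Let $u_I$ be given by Theorem \ref{thm:app}. By \eqref{method} and \eqref{cons}, $w=u_h-u_I\in Z_h$ satisfies the equation of Theorem \ref{thm:stab} with
\[
\ell^\pm(v)=a^\pm(u-u_I,v)-E_u^\pm(v).
\]
By \eqref{bd}, Theorem \ref{thm:app} and Lemma \ref{lem:cons} with $z=0$, we may take $\alpha\lesssim h(M^++tM^-)$ and $\beta\lesssim hM$. This proves \eqref{m1}.

The error $u-u_h$ equals $u^+-u_h^+$ in $\Omega^+$, equals $u^--u_h^-$ in $\Omega_h^-$, and equals $(u^+-u_h^+)+(u^--u^+)$ in $\Sigma$. By \eqref{m1} and \eqref{strip1},
\[
\|\eps_h(u-u_h)\|_{\Omega^+}\lesssim h(M^++tM^-),\qquad\|\eps_h(u-u_h)\|_{\Omega^-}\lesssim h(M^++M^-).
\]
Since $t(\mu^+)^\theta\le(\mu^-)^\theta\le(\mu^+)^\theta$ for $\theta\in[0,1]$, \eqref{m3} follows. The jumps of $u_h$ are controlled by \eqref{m1}, so \eqref{korn} gives \eqref{m2}. If $\RM^+=\{0\}$, then Lemma \ref{lem:dext}, applied to $u_h^+-\Pi u^+$, gives $\|\nabla_h(u-u_h)\|_{\Omega^+}\lesssim h(M^++tM^-)$. With \eqref{m2} this proves the last assertion.

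For the pressure, put $M_\mu=\mu^+M^++\mu^-M^-$. By \eqref{m1},
\begin{equation}\label{stress}
\mu^+|u-u_h|_++\mu^-\tn{u-u_h}\lesssim hM_\mu .
\end{equation}
For $v\in V_h$ we therefore have
\[
(\Pi_0p-\bar p_h,\nabla_h\cdot v)=a_h(u-u_h,v)-E_u(v)\lesssim hM_\mu\tn{v},
\]
and Lemma \ref{lem:infsup} gives $\|\Pi_0p-\bar p_h\|\lesssim hM_\mu$. Let $p^\pm\in H^1(\Omega)$ be bounded extensions of $p|_{\Omega^\pm}$, and put $\kappa=2n\cdot(\mu^+\eps(u^+)-\mu^-\eps(u^-))n$. Then $g\cdot n=p^+-p^--\kappa$ on $\Gamma$. By \eqref{stress}, the first term of $j_T$ in \eqref{ph} differs from $\kappa$ by $O(hM_\mu)$ in $L^2(D^\Gamma)$. Applying \eqref{patch} to $p^+-p^--\kappa$ gives
\[
\|p^+-p^--j\|_{D^\Gamma}\lesssim h\big(M_\mu+\|p\|_{1,\Omega\setminus\Gamma}\big).
\]
Let $\hat p=\Pi_0p^-+j\mathbf 1_{\Omega_h^+}$ in $D^\Gamma$, and $\hat p=\Pi_0p^\pm$ in $\Omega_h^\pm\setminus D^\Gamma$. By the Poincar\'e inequality and \eqref{strip1}, $\|p-\hat p\|$ obeys the same bound. Since $p_h-\bar p_h=\hat p-\Pi_0\hat p$, we have
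\[
p-p_h=(p-\hat p)-\Pi_0(p-\hat p)+(\Pi_0p-\bar p_h),
\]
and \eqref{m4} follows.
\end{proof}

\begin{remark}
Identity \eqref{grad} holds for any $\psi\in H^1(\Omega\setminus\Gamma)$ in place of $p$. So replacing $(f,g)$ by $(f+\nabla\psi,\,g+[\psi]_\Gamma n)$ leaves $u_h$ unchanged. In particular, $u_h=0$ for a spherical drop at rest under surface tension.
\end{remark}

The duality argument needs a regularity estimate that is uniform in the viscosities. The first step of its proof follows \cite{CGO}.

\begin{lemma}\label{lem:reg}
If $\Omega$ is convex, the solution of \eqref{weak} satisfies $u\in\W$ and
\[
\mu^+M^+(u)+\mu^-M^-(u)+\|p\|_{1,\Omega\setminus\Gamma}\lesssim\mathcal D:=\|f\|+\|g\|_{H^{1/2}(\Gamma)} .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: the stress in $L^2$.} For $(v,q)\in H_0^1(\Omega)^d\times L^2(\Omega)$ let $F(\zeta)=(2\mu\eps(v),\eps(\zeta))-(q,\nabla\cdot\zeta)$, and let $\bar q$ be the mean of $q$. Suppose first that $\nabla\cdot v=0$. Testing with $v$ bounds $\mu^-\|v\|_1$. Testing with the divergence-free extension of $v|_{\Omega^+}$ from Lemma \ref{lem:ext} then bounds $\mu^+\|\eps(v)\|_{\Omega^+}$, and Bogovski\u{\i}'s theorem bounds the pressure. The result is
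\begin{equation}\label{r1}
\mu^-\|v\|_1+\|\mu\eps(v)\|+\|q-\bar q\|\lesssim\|F\|_{H^{-1}} .
\end{equation}
For general $v$, the divergence theorem in $\Omega^+$, applied to $v$ times a cutoff function, gives
\[
\Big|\int_{\Omega_j^-}\nabla\cdot v\Big|=\Big|\int_{\Gamma\cap\partial\Omega_j^-}v\cdot n\Big|\lesssim\|\nabla\cdot v\|_{\Omega^+}+\|v\|_{\Omega^+}.
\]
Apply Bogovski\u{\i}'s theorem in $\Omega$ to the function equal to $\nabla\cdot v$ in $\Omega^+$ and to its mean in each $\Omega_j^-$. Then apply it in each $\Omega_j^-$ to the remainder. This gives $w\in H_0^1(\Omega)^d$ with $\nabla\cdot w=\nabla\cdot v$ and $\|\mu\nabla w\|\lesssim\|\mu\nabla\cdot v\|+\|\mu v\|$. From \eqref{r1} for $v-w$ and Korn's inequality in each phase,
\begin{equation}\label{r2}
\|\mu\nabla v\|+\|q-\bar q\|\lesssim\|F\|_{H^{-1}}+\|\mu\nabla\cdot v\|+\|\mu v\| .
\end{equation}

\emph{Step 2: rigid motions.} By \eqref{r1} and Korn's inequality there is $r\in\RM^+$ with $\mu^+\|u-r\|_{1,\Omega^+}+\mu^-\|r\|_{\Omega^+}\lesssim\mathcal D$. Cutting off polynomial stream functions or vector potentials gives a divergence-free $\tilde r\in C_c^\infty(\Omega)^d$ that depends linearly on $r$ and equals $r$ near $\overline{\Omega^+}$. Subtracting $\tilde r$ from $u$ changes only $f$, by $\mu^-\Delta\tilde r$, and $\mu^-\|\tilde r\|_2\lesssim\mathcal D$. So we may assume
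\begin{equation}\label{r3}
\|\mu u\|+\|\mu\nabla u\|+\|p\|\lesssim\mathcal D .
\end{equation}

\emph{Step 3: near $\Gamma$.} Let $\tilde g$ be a bounded $H^1$ extension of $g$ supported in $\N$. Since $(g,\zeta)_\Gamma=\int_{\Omega^-}\nabla\cdot((\tilde g\cdot\zeta)n)$, the load has the form $(f_1,\zeta)+(\Theta,\nabla\zeta)$ with $\|f_1\|+\|\Theta\|_{1,\Omega\setminus\Gamma}\lesssim\mathcal D$. Let $X$ be a column of $P$ times a cutoff function that is supported in $\N$ and equals one near $\Gamma$. Its flow $\Phi_s$ is $C^1$, preserves both phases, and has derivative $\mathbb{I}+O(s)$. Put $v=u\circ\Phi_s-u$ and $q=p\circ\Phi_s-p$.

Test \eqref{weak} with $\zeta\circ\Phi_{-s}$, change variables, and subtract \eqref{weak} tested with $\zeta$. Using \eqref{r3} and the bounds $\|\Theta\circ\Phi_s-\Theta\|\lesssim|s|\mathcal D$ and $\|\zeta\circ\Phi_{-s}-\zeta\|\lesssim|s|\|\nabla\zeta\|$, we find that the functional $F$ of $(v,q)$ satisfies $\|F\|_{H^{-1}}\lesssim|s|\mathcal D$. By \eqref{r3} and $\nabla\cdot u=0$, also $\|\mu\nabla\cdot v\|+\|\mu v\|+|\bar q|\lesssim|s|\mathcal D$. Divide \eqref{r2} by $|s|$ and let $s\to0$ to get
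\[
\|\mu\nabla((X\cdot\nabla)u)\|_{\Omega\setminus\Gamma}+\|X\cdot\nabla p\|_{\Omega\setminus\Gamma}\lesssim\mathcal D .
\]
Inside each phase, $(u,p)$ is locally in $H^2\times H^1$. Near $\Gamma$ we have now bounded all of $\mu\nabla^2u$ and $\nabla p$, except $\mu\partial_n^2u$ and $\partial_np$. The identity $\partial_n(\nabla\cdot u)=0$ bounds $\mu n\cdot\partial_n^2u$. The normal and tangential components of $-\mu\Delta u+\nabla p=f$ then bound $\partial_np$ and $\mu P\partial_n^2u$.

\emph{Step 4: away from $\Gamma$.} Let $\chi$ be smooth, zero near $\overline{\Omega^\mp}$, and equal to one in $\Omega^\pm$ outside a small fixed neighborhood of $\Gamma$. The pair $(\mu^\pm\chi u,\chi p)$ solves a Stokes problem in $\Omega$ with unit viscosity. By \eqref{r3}, its force in $L^2$ and its divergence in $H_0^1$ are $O(\mathcal D)$. Remove the divergence by Bogovski\u{\i}'s theorem. On a convex polygon or polyhedron, the Dirichlet Stokes problem maps $L^2$ forces boundedly to $H^2\times H^1$ \cite{KO,Dau}, and this completes the proof.
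\end{proof}

\begin{theorem}\label{thm:L2}
If $\Omega$ is convex, then for all $f\in L^2(\Omega)^d$ and $g\in H^{1/2}(\Gamma)^d$,
\begin{equation}\label{L2}
\|u-u_h\|\lesssim h^2\|\eps(u)\|_{1,\Omega\setminus\Gamma},
\end{equation}
and
\[
h^{-1}\mu^-\|u-u_h\|+\|\mu\eps_h(u-u_h)\|+\|p-p_h\|\lesssim h\big(\|f\|+\|g\|_{H^{1/2}(\Gamma)}\big).
\]
\end{theorem}
\begin{proof}
Let $z$ be the velocity solving \eqref{weak} with body force $\psi=u-Ru_h$ and no surface force. Let $z_I\in Z_h$ be its approximation from Theorem \ref{thm:app}. By Lemma \ref{lem:reg},
\begin{equation}\label{dual}
\mu^+M^+(z)+\mu^-M(z)\lesssim\|\psi\|,\qquad\mu^+|z-z_I|_++\mu^-\tn{z-z_I}\lesssim h\|\psi\| .
\end{equation}
Lemma \ref{lem:cons} for $z$, tested with $u_h\in\widehat V_h$, gives $a_h(z,u_h)-(\psi,Ru_h)=E_z(u_h)$. The same lemma for $u$, together with \eqref{method}, gives $a_h(u-u_h,z_I)=E_u(z_I)$. By the symmetry of $a_h$,
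\[
\|\psi\|^2=\big((\psi,u)-a_h(u,z)\big)+a_h(u-u_h,z-z_I)+E_u(z_I)+E_z(u_h).
\]
Since $(\psi,u)=(2\mu\eps(z),\eps(u))$, the first term equals
\[
2\mu^-(\eps(u^-),\eps(z^-))_\Sigma-2\mu^+(\eps(u^+),\eps(z^+))_\Sigma .
\]
Estimate it by \eqref{strip1}, and the second term by \eqref{bd}. Estimate the last two terms by Lemma \ref{lem:cons}, with the comparison functions $z$ and $u$, respectively. By \eqref{dual} and \eqref{m1}, each of the four terms is $O(h^2M(u)\|\psi\|)$. Thus $\|u-Ru_h\|\lesssim h^2M(u)$. By \eqref{Rb} and \eqref{m1}, also $\|Ru_h-u_h\|\lesssim h^2M(u)$, which proves \eqref{L2}. The second estimate follows from \eqref{L2}, Theorem \ref{thm:main} and Lemma \ref{lem:reg}.
\end{proof}

\section{A locking example for the original IFE space}\label{sec:lock}
We use the geometry and, up to a cutoff, the velocity of the numerical example in \cite{JWCL}. Let $\Omega=(-1,1)^2$, $\Omega^-=\{|x|<1/2\}$, $\mu^-=1$ and $\mu^+=\lambda\ge1$. Divide $\Omega$ into squares of side $h_*=h/\sqrt2$ and cut them by parallel diagonals. Let $\chi$ be smooth, equal to $1$ on $[0,3/4]$ and to $0$ on $[7/8,\infty)$. With $x^\perp=(-x_2,x_1)$, put
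\[
w(x)=\chi(|x|)\big(\tfrac14-|x|^2\big)x^\perp,\qquad u_\lambda=w/\mu .
\]
Then $u_\lambda$ solves \eqref{pb} with $p=0$, $g=0$ and $f=-\Delta w$. For $\theta\in[0,1]$ we have $\|\mu^\theta\eps(u_\lambda)\|_{1,\Omega\setminus\Gamma}\le\|\eps(w)\|_1$. So by Theorem \ref{thm:main}, the method \eqref{method} satisfies $\|\mu^\theta\nabla_h(u_\lambda-u_h)\|\lesssim h$ uniformly in $\lambda$.

Let $X_h^\lambda$ be the velocity space of \cite{JZ,JWCL,JW}. There, $\Gamma$ is replaced in each cut triangle $T$ by its chord. In this section $n_T$ and $\rho_T$ denote the outward normal of that chord and the signed distance to its line. We use only two properties of $v\in X_h^\lambda$, and only on the triangles on and above a short arc of $\Gamma$:
\begin{itemize}
\item[(i)] $v$ is linear on uncut triangles, and $v=v^++\gamma_T\min(\rho_T,0)\,n_T^\perp$ on a cut triangle, with $v^+$ linear and $\gamma_T\in\mathbb{R}$;
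\item[(ii)] $\int_e[v]=0$ on all edges, including boundary edges.
\end{itemize}

\begin{theorem}\label{thm:lock}
There is $c_*>0$ such that, for all sufficiently small $h$ and all $\theta\in(0,1]$,
\[
\liminf_{\lambda\to\infty}\ \inf_{v\in X_h^\lambda}\|\mu^\theta\nabla_h(u_\lambda-v)\|\ge c_*h^{1/2}.
\]
\end{theorem}
\begin{proof}
Consider the arc of the upper half of $\Gamma$ whose slope lies between $1/40$ and $1/20$. It crosses the horizontal midlines of at least a fixed multiple of $h^{-1}$ rows of squares. At each crossing choose two adjacent squares of that row, one of which contains the crossing point. Over these two squares, $\Gamma$ stays in the middle third of the row. Let $T_1$ and $T_3$ be their upper triangles and $T_2$ the triangle between them. All three are cut, and the parts of $T_1$ and $T_3$ below the chords lie in $\Omega^-$ and have area at least $h_*^2/18$. Let $\Lambda$ be the union of all these triples and of the columns of squares above them. The columns lie in $\Omega^+$ and reach $\partial\Omega$.

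Fix $h$. We may assume that the lower limit is finite and is attained along $\lambda_k\to\infty$ with $v_k\in X_h^{\lambda_k}$. Then $\|\nabla_hv_k\|$ is bounded and $\|\nabla_hv_k\|_{\Omega^+}\to0$. The fields on $\Lambda$ satisfying (i) and (ii) form a finite-dimensional space independent of $\lambda$, on which $\|\nabla_h\cdot\|_\Lambda$ is a norm. So a subsequence converges on $\Lambda$ to some $v$ satisfying (i) and (ii), with $\nabla_hv=0$ in $\Lambda\cap\Omega^+$.

By (ii), $v=0$ in the columns. Hence, in each triple, $v^+=0$ on $T_1$ and $T_3$, while $v^+$ is a constant vector $b$ on $T_2$. Write $n_i$, $\rho_i$, $\gamma_i$ for the quantities belonging to $T_i$. On all of $T_2$ we have $v\cdot n_2=b\cdot n_2$. Therefore (ii), on the two edges that $T_2$ shares with $T_1$ and $T_3$, gives
\[
\alpha_1\gamma_1\,n_1^\perp\cdot n_2=b\cdot n_2=\alpha_3\gamma_3\,n_3^\perp\cdot n_2,
\]
where $\alpha_i<0$ is the mean of $\min(\rho_i,0)$ over the shared edge. For three consecutive chords of a circle, $n_1^\perp\cdot n_2$ and $n_3^\perp\cdot n_2$ are nonzero and of opposite signs. Thus $\gamma_1\gamma_3\le0$, and $\gamma_i\ge0$ for some $i\in\{1,3\}$.

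Below the chord of this $T_i$ we have $n_i^\perp\cdot(\nabla v)n_i=\gamma_i\ge0$, whereas $u_\lambda=w$ and $n_i^\perp\cdot(\nabla w)n_i=-\frac12+O(h)$. So each triple contributes at least a fixed multiple of $h^2$ to $\|\nabla_h(w-v)\|^2_{\Lambda\cap\Omega^-}$. The triples lie in different rows, and summing over them proves the theorem.
\end{proof}

Consequently, no choice of bilinear form or right-hand side on $X_h^\lambda$ gives the gradient form of \eqref{m3}, for any $\theta\in(0,1]$.

\section{Conclusions}
With a different coupling across faces, the immersed $CR$-$P_0$ element yields a method with the standard number of unknowns whose error estimates are optimal, pressure-robust, and uniform in the viscosities and in the position of the interface. This holds in two and three dimensions, for any number of inclusions and with surface forces. The original coupling cannot give such estimates in viscosity-weighted $H^1$ norms.

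Our proofs use quasi-uniformity, most importantly in Lemma \ref{lem:shear}, and we do not know whether shape regularity alone suffices. We have not studied quadrature errors in the load or the conditioning of the linear system, and the method has not yet been tested numerically.

\begin{thebibliography}{99}
\bibitem{ACL} S.~Adjerid, N.~Chaabane, and T.~Lin. An immersed discontinuous finite element method for Stokes interface problems. \emph{Comput. Methods Appl. Mech. Engrg.}, 293:170--190, 2015.
\bibitem{BLMS} C.~Brennecke, A.~Linke, C.~Merdon, and J.~Sch\"oberl. Optimal and pressure-independent $L^2$ velocity error estimates for a modified Crouzeix--Raviart Stokes element with BDM reconstructions. \emph{J. Comput. Math.}, 33:191--208, 2015.
\bibitem{Bre} S.~C. Brenner. Korn's inequalities for piecewise $H^1$ vector fields. \emph{Math. Comp.}, 73:1067--1087, 2004.
\bibitem{Bur} E.~Burman. Ghost penalty. \emph{C. R. Math. Acad. Sci. Paris}, 348:1217--1220, 2010.
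\bibitem{BDE} E.~Burman, G.~Delay, and A.~Ern. An unfitted hybrid high-order method for the Stokes interface problem. \emph{IMA J. Numer. Anal.}, 41:2362--2387, 2021.
\bibitem{BGSS} E.~Burman, J.~Guzm\'an, M.~A. S\'anchez, and M.~Sarkis. Robust flux error estimation of an unfitted Nitsche method for high-contrast interface problems. \emph{IMA J. Numer. Anal.}, 38:646--668, 2018.
\bibitem{CGO} E.~C\'aceres, J.~Guzm\'an, and M.~Olshanskii. New stability estimates for an unfitted finite element method for two-phase Stokes problem. \emph{SIAM J. Numer. Anal.}, 58:2165--2192, 2020.
\bibitem{CR} M.~Crouzeix and P.-A. Raviart. Conforming and nonconforming finite element methods for solving the stationary Stokes equations I. \emph{RAIRO}, 7(R3):33--75, 1973.
\bibitem{Dau} M.~Dauge. Stationary Stokes and Navier--Stokes systems on two- or three-dimensional domains with corners. Part I. \emph{SIAM J. Math. Anal.}, 20:74--97, 1989.
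\bibitem{FNZ} T.~Frachon, E.~Nilsson, and S.~Zahedi. Divergence-free cut finite element methods for Stokes flow. arXiv:2304.14230, 2023.
\bibitem{Gal} G.~P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}. Second edition, Springer, New York, 2011.
\bibitem{GO} J.~Guzm\'an and M.~Olshanskii. Inf-sup stability of geometrically unfitted Stokes finite elements. \emph{Math. Comp.}, 87:2091--2112, 2018.
\bibitem{GSS} J.~Guzm\'an, M.~A. S\'anchez, and M.~Sarkis. A finite element method for high-contrast interface problems with error estimates independent of contrast. \emph{J. Sci. Comput.}, 73:330--365, 2017.
\bibitem{HLZ} P.~Hansbo, M.~G. Larson, and S.~Zahedi. A cut finite element method for a Stokes interface problem. \emph{Appl. Numer. Math.}, 85:90--114, 2014.
\bibitem{Ji} H.~Ji. An immersed Crouzeix--Raviart finite element method in 2D and 3D based on discrete level set functions. arXiv:2202.11549, 2022.
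\bibitem{JLZ} H.~Ji, D.~Liang, and Q.~Zhang. A mini immersed finite element method for two-phase Stokes problems on Cartesian meshes. arXiv:2308.00910, 2023.
\bibitem{JW} H.~Ji and F.~Wang. A pressure-robust nonconforming immersed finite element method for Stokes interface problems. arXiv:2608.07235, 2026.
\bibitem{JWCL} H.~Ji, F.~Wang, J.~Chen, and Z.~Li. An immersed $CR$-$P_0$ element for Stokes interface problems and the optimal convergence analysis. arXiv:2108.03776, 2021.
\bibitem{JZ} D.~Jones and X.~Zhang. A class of nonconforming immersed finite element methods for Stokes interface problems. \emph{J. Comput. Appl. Math.}, 392:113493, 2021.
\bibitem{KO} R.~B. Kellogg and J.~E. Osborn. A regularity result for the Stokes problem in a convex polygon. \emph{J. Funct. Anal.}, 21:397--431, 1976.
\bibitem{KGR} M.~Kirchhart, S.~Gross, and A.~Reusken. Analysis of an XFEM discretization for Stokes interface problems. \emph{SIAM J. Sci. Comput.}, 38:A1019--A1043, 2016.
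\bibitem{LMWZ} J.~Li, J.~M. Melenk, B.~Wohlmuth, and J.~Zou. Optimal a priori estimates for higher order finite elements for elliptic interface problems. \emph{Appl. Numer. Math.}, 60:19--37, 2010.
\bibitem{Li} Z.~Li. The immersed interface method using a finite element formulation. \emph{Appl. Numer. Math.}, 27:253--267, 1998.
\bibitem{Lin} A.~Linke. On the role of the Helmholtz decomposition in mixed methods for incompressible flows and a new variational crime. \emph{Comput. Methods Appl. Mech. Engrg.}, 268:782--800, 2014.
\bibitem{NOW} M.~Neilan, M.~Olshanskii, and H.~von Wahl. An unfitted divergence-free higher order finite element method for the Stokes problem. arXiv:2512.12050, 2025.
\bibitem{RYZ} J.~Ren, G.~Yu, and X.~Zhang. A structural relationship between Crouzeix--Raviart immersed finite elements for elliptic and Stokes interface problems. arXiv:2609.12462, 2026.
\end{thebibliography}
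\end{document}
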